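\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\usepackage[bf,small]{titlesec}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt}

\title{Connectivity keeping trees in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2012, Mader suggested extending results on connectivity keeping trees to oriented trees in digraphs.
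For strongly connected digraphs, the optimal semidegree bound has been known only for paths, stars, and double-stars.
We prove it for all trees: if $T$ is a tree of order $m$, then every strongly connected digraph $D$ with $\delta^0(D)\ge m+1$ contains an orientation $F$ of $T$ such that $D-V(F)$ is strongly connected.
The bound is sharp for every $T$.
If $F$ must be directed away from or towards a given root, then $2m$ suffices, but $\lfloor 3m/2\rfloor-7$ does not.
For every $k$, we also characterize the oriented trees that have a connectivity keeping copy in all $k$-strong digraphs of sufficiently large minimum semidegree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Diwan and Tholiya~\cite{DT09} proved that, for every tree $T$ of order $m$, a connected graph of minimum degree at least $m$ has a copy of $T$ whose vertex deletion leaves a connected graph.
Mader~\cite{Mader10} conjectured that minimum degree $\lfloor 3k/2\rfloor+m-1$ gives the same conclusion for $k$-connectivity.
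His conjecture was proved for $k\le3$ by Hong and Liu~\cite{HL22}, and recently in full by Liu and Ning~\cite{LN26}.

For digraphs, Mader~\cite{Mader12} conjectured that minimum semidegree $\delta^0(D)\ge 2k+m-1$ allows one to delete a dipath of order $m$ from a $k$-strong digraph $D$ and keep it $k$-strong.
He added that similar statements might be conjectured for trees with special orientations; see also the introduction of~\cite{TLXM19}.
Lin and Liu~\cite{LL26} have shown that, for $k\ge7$ and $m\ge4$, this bound need not yield any connectivity keeping weakly connected subdigraph of order $m$.
For $k=1$, however, the bound is correct for dipaths~\cite{CPR26}.
We formulate Mader's suggestion as two questions.

\begin{problem}\label{prob:mader}
\leavevmode
\begin{enumerate}
\item For which trees $T$ of order $m$ does every strongly connected digraph $D$ with $\delta^0(D)\ge m+1$ contain an orientation $F$ of $T$ such that $D-V(F)$ is strongly connected?
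\item Which oriented trees have a connectivity keeping copy in every $k$-strong digraph of sufficiently large minimum semidegree?
\end{enumerate}
\end{problem}

As far as we know, only the following trees have been shown to have the property in~(i).

\begin{theorem}[Tian, Lai, Xu, and Meng~\cite{TLXM19}; Chu, Park, and Ryu~\cite{CPR26}]\label{thm:known}
Let $T$ be a star, a double-star, or a path, of order $m$.
If $D$ is strongly connected and $\delta^0(D)\ge m+1$, then $D-V(F)$ is strongly connected for some orientation $F$ of $T$ contained in $D$.
\end{theorem}

These results also restrict the orientation.
It is an out-star or an in-star for stars, one of three specified orientations for double-stars~\cite{TLXM19}, and a dipath for paths~\cite{CPR26}.
For an arbitrary tree, the best previous bound is about $5m/2$.
It is due to Lin and Liu~\cite[Theorem~1.2 and Corollary~3.3]{LL26}, who obtain a copy directed away from or towards a given root.

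Our main result answers Problem~\ref{prob:mader}(i): every tree has the property.

\begin{theorem}\label{thm:main}
Let $T$ be a tree of order $m$.
Every strongly connected digraph $D$ with $\delta^0(D)\ge m+1$ contains an orientation $F$ of $T$ such that $D-V(F)$ is strongly connected.
\end{theorem}

The bound cannot be lowered for any $T$, by the following example from~\cite[Section~3.4]{LL26}.
Take disjoint complete digraphs $X_1,X_2,X_3$ of order $m+1$, choose distinct vertices $a_i,b_i\in V(X_i)$, and add the arcs $(b_1,a_2)$, $(b_2,a_3)$, and $(b_3,a_1)$.
The resulting digraph is strongly connected and has minimum semidegree $m$.
Removing the six chosen vertices leaves three pieces of order $m-1$ with no arcs between them.
Hence every oriented tree $F$ of order $m$ in this digraph contains a chosen vertex.
Deleting $V(F)$ therefore destroys one of the three added arcs and leaves a vertex in each $X_i$, so what remains is not strongly connected.

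For a rooted tree $T$, let $T^+$ and $T^-$ be its orientations away from and towards the root, respectively.
In view of the results for paths and stars, one might hope that Theorem~\ref{thm:main} holds with $F\in\{T^+,T^-\}$.
This fails by a linear term, already for trees with a root path and four further vertices.

\begin{theorem}\label{thm:rooted}
\leavevmode
\begin{enumerate}
\item Let $T$ be a rooted tree of order $m$.
Every strongly connected digraph $D$ with $\delta^0(D)\ge2m$ contains a copy $F$ of $T^+$ or $T^-$ such that $D-V(F)$ is strongly connected.
\item For every $m\ge10$, there are a rooted tree $T$ of order $m$ and a strongly connected digraph $D$ with $\delta^0(D)\ge\lfloor3m/2\rfloor-7$ that contains no such copy.
\end{enumerate}
\end{theorem}

Part~(i) extends Mader's bound $2m$ for dipaths~\cite{Mader12} to all rooted trees, and improves the bound of Lin and Liu mentioned above.

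We now turn to Problem~\ref{prob:mader}(ii).
For a digraph $F$, let $\theta_k(F)$ be the least integer $d$ such that every $k$-strong digraph $D$ with $\delta^0(D)\ge d$ contains a copy $F'$ of $F$ for which $D-V(F')$ is $k$-strong.
Let $\mu(F)$ be the least integer $d\ge0$ such that every nonempty digraph with minimum outdegree at least $d$, and every nonempty digraph with minimum indegree at least $d$, contains a copy of $F$.
Either parameter is $\infty$ if there is no such integer.

A \emph{height function} of an oriented tree is an integer-valued function $h$ on its vertices with $h(v)=h(u)+1$ for every arc $(u,v)$.
It is unique up to an additive constant.
Following Hons et al.~\cite{HKKMTT25}, an oriented tree is \emph{grounded} if its vertices of indegree at least two all have the same height.
We call it \emph{doubly grounded} if, in addition, its vertices of outdegree at least two all have the same height.

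\begin{theorem}\label{thm:prescribed}
Let $k\ge1$, and let $F$ be a weakly connected digraph of order $m\ge2$.
Then $\theta_k(F)$ is finite if and only if $F$ is a doubly grounded oriented tree.
In this case,
\[
\mu(F)+k\le\theta_k(F)\le\mu(F)+2km
\qquad\text{and}\qquad
\theta_1(F)\le\mu(F)+m+1.
\]
\end{theorem}

For example, $\theta_k(T^+)$ is finite exactly when all vertices of $T$ with at least two children have the same depth.
This already excludes a rooted tree of order five.
The sufficiency and the bound $\mu(F)+2km$ follow by combining theorems of Christoph and Steiner~\cite{CS25} and of Lin and Liu~\cite{LL26}.
The new parts of Theorem~\ref{thm:prescribed} are the lower bound, which gives the necessity, and the upper bound for $k=1$.

In Section~\ref{sec:preliminaries}, we fix notation and prove a replacement lemma for trees in undirected graphs.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and prove Theorems~\ref{thm:rooted} and~\ref{thm:prescribed} in Section~\ref{sec:orientation}.

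\section{Notation and preliminaries}\label{sec:preliminaries}

Graphs are finite and simple.
Digraphs are finite and have no loops or parallel arcs, but may have pairs of opposite arcs.
The minimum outdegree and indegree of a digraph $D$ are $\delta^+(D)$ and $\delta^-(D)$, and $\delta^0(D)$ is the smaller of the two.
We use $D[X]$ for the subdigraph induced by $X$, and $D-X$ for $D[V(D)\setminus X]$.
A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted.
Its \emph{underlying graph} has an edge $uv$ whenever $(u,v)$ or $(v,u)$ is an arc, and the digraph is \emph{weakly connected} if this graph is connected.
Copies of graphs and digraphs need not be induced.

Let $T$ be a rooted tree.
We write $p(v)$ for the parent of a vertex $v$ other than the root, and $T_v$ for the subtree formed by $v$ and its descendants, rooted at $v$.
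A \emph{leaf} of a rooted tree is a vertex with no children.
An \emph{embedding} of $T$ in a graph $G$ is an injection $\varphi\colon V(T)\to V(G)$ that maps edges to edges.
For a subtree $T'$, we abbreviate $\varphi(V(T'))$ to $\varphi(T')$.

We shall use the usual greedy step several times.

\begin{observation}\label{obs:greedy}
Let $T$ be a rooted tree of order $n$, and let $\varphi$ embed a subtree $T'$ containing the root in a graph $G$.
Let $w\notin V(T')$ and $p(w)\in V(T')$.
If $\varphi(p(w))$ has at least $n-1$ neighbors in $G$, then $\varphi$ can be extended to $w$.
\end{observation}

Indeed, at most $n-2$ of these neighbors are in use.
In the same way, a nonempty digraph $D$ contains $T^+$ if $\delta^+(D)\ge n-1$, and contains $T^-$ if $\delta^-(D)\ge n-1$.

The next lemma is our main tool.
Re-embedding a tree so as to avoid a vertex is also the approach of Hong and Liu~\cite{HL22} in the undirected setting.
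The point of the version below is that nothing is assumed about the degrees of the vertices in $N$, and that neighbors in $N$ count towards the degrees of the other vertices.

\begin{lemma}\label{lem:replace}
Let $T$ be a tree of order $m$, and let $G$ be a graph of order greater than $m$ that contains a copy of $T$.
Let $N$ be a nonempty subset of $V(G)$ such that $d_G(x)\ge m$ for every $x\in V(G)\setminus N$.
Then $G-z$ contains a copy of $T$ for some $z\in N$.
\end{lemma}

\begin{proof}
Suppose that the image of every embedding of $T$ in $G$ contains $N$.
Root $T$ at any vertex $r$.
Let $\varphi$ be an embedding of $T$ in $G$, and let $v\in V(T)$.
We call the pair $(\varphi,v)$ \emph{open} if $\varphi(T_v)\cap N\ne\emptyset$ and there is a vertex $y\in V(G)\setminus\varphi(T)$ which, when $v\ne r$, is adjacent to $\varphi(p(v))$.
Every pair $(\varphi,r)$ is open, since $N\ne\emptyset$ and $|V(G)|>m$.

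Choose an open pair $(\varphi,v)$ for which $n:=|V(T_v)|$ is minimum, and fix a corresponding vertex $y$.
Let
\[
G'=G-\varphi\bigl(V(T)\setminus V(T_v)\bigr)
\qquad\text{and}\qquad
N'=N\cap V(G')=N\cap\varphi(T_v).
\]
Then $N'\ne\emptyset$.
As $G'$ is obtained by deleting $m-n$ vertices,
\begin{equation}\label{eq:degree}
d_{G'}(x)\ge n\qquad\text{for every }x\in V(G')\setminus N'.
\end{equation}
We call an embedding $\psi$ of $T_v$ in $G'$ \emph{admissible} if $\psi(v)\in\{\varphi(v),y\}$.
An admissible embedding, together with the restriction of $\varphi$ to $V(T)\setminus V(T_v)$, forms an embedding of $T$ in $G$.
We will reach a contradiction by finding an admissible embedding that misses a vertex of $N'$.

\begin{claim}\label{clm:closed}
Let $\psi$ be admissible, and let $u\in V(T_v)$ have a child $w$ with $\psi(w)\in N'$.
Then every neighbor of $\psi(u)$ in $G'$ lies in $\psi(T_v)$.
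\end{claim}

\begin{proof}
Let $\varphi'$ be the embedding of $T$ formed from $\psi$ as above.
If the claim fails, then $(\varphi',w)$ is open.
This contradicts the minimality of $n$, since $|V(T_w)|<n$.
\end{proof}

Let $I=\{u\in V(T_v):\varphi(u)\in N'\}$.
If $w\in I\setminus\{v\}$, then Claim~\ref{clm:closed}, applied to the restriction of $\varphi$ to $T_v$, shows that $\varphi(p(w))$ has at most $n-1$ neighbors in $G'$.
Hence $p(w)\in I$ by~\eqref{eq:degree}.
As $I\ne\emptyset$, it follows that $I$ induces a subtree of $T_v$ containing $v$.
Let
\[
C=\{w\in V(T_v)\setminus I:p(w)\in I\}.
\]
Then $I\cup C$ also induces a subtree of $T_v$, and every vertex of $C$ is a leaf of this subtree.

Let $R$ be the smallest subset of $V(G')$ that contains $V(G')\setminus\varphi(I\cup C)$ and has the following property:
\begin{equation}\label{eq:closure}
\text{if $w\in C$ and $\varphi(p(w))$ has a neighbor in $R$, then $\varphi(w)\in R$.}
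\end{equation}
Note that $y\in R$ and $R\cap N'=\emptyset$.

\begin{claim}\label{clm:free}
For every $x\in R$, there is an admissible embedding that agrees with $\varphi$ on $I$ and misses $x$.
\end{claim}

\begin{proof}
By the definition of $R$, there is a sequence $x_0,x_1,\ldots,x_t=x$ in $V(G')$, with $t\ge0$, such that $x_0\notin\varphi(I\cup C)$ and, for $1\le i\le t$, we have $x_i=\varphi(w_i)$ for some $w_i\in C$ with $\varphi(p(w_i))$ adjacent to $x_{i-1}$.
Take a shortest such sequence, so that its terms are distinct.
Set $\psi(w_i)=x_{i-1}$ for $1\le i\le t$, and let $\psi$ agree with $\varphi$ on the other vertices of $I\cup C$.
Since each $w_i$ is a leaf of $T[I\cup C]$ whose parent is in $I$, this is an embedding of $T[I\cup C]$ in $G'-x$.

We extend $\psi$ to $T_v$ inside $G'-x$, treating parents before children.
Every remaining vertex has its parent outside $I$.
Since $\psi(I)=N'$, the image of this parent lies outside $N'$, and so has at least $n-1$ neighbors in $G'-x$ by~\eqref{eq:degree}.
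Thus Observation~\ref{obs:greedy} applies at each step.
The resulting embedding is admissible because $v\in I$.
\end{proof}

Let $\lambda$ be the number of leaves of $T_v$.

\begin{claim}\label{clm:mindegree}
$\delta(G'[R])\ge n-\lambda$.
\end{claim}

\begin{proof}
Let $B$ be the set of all $u\in I\cup C$ such that $\varphi(u)\notin R$ and $\varphi(u)$ has a neighbor in $R$.
In $G'$, every neighbor of a vertex of $R$ lies in $R\cup\varphi(B)$.
By~\eqref{eq:degree}, it is enough to show that $|B|\le\lambda$.

Suppose that $u,u'\in B$ and $u'$ is a proper descendant of $u$.
Let $w$ be the child of $u$ with $u'\in V(T_w)$, and let $x\in R$ be a neighbor of $\varphi(u)$.
All proper ancestors of $u'$ in $T_v$ lie in $I$.
Hence $u\in I$, and either $w\in I$ or $w=u'\in C$.
If $w\in I$, then the embedding $\psi$ given by Claim~\ref{clm:free} satisfies $\psi(u)=\varphi(u)$ and $\psi(w)\in N'$, and misses $x$.
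This contradicts Claim~\ref{clm:closed}.
If $w=u'\in C$, then $\varphi(u')\in R$ by~\eqref{eq:closure}, contrary to $u'\in B$.

Therefore the subtrees $T_u$ with $u\in B$ are pairwise disjoint.
Each of them contains a leaf of $T_v$, and so $|B|\le\lambda$.
\end{proof}

Fix $z\in N'$.
If $n=1$, then mapping $v$ to $y$ is an admissible embedding that misses $z$.
If $n\ge2$, then the vertices of $T_v$ that are not leaves form a subtree of order $n-\lambda$ containing $v$.
By Claim~\ref{clm:mindegree} and Observation~\ref{obs:greedy}, we can embed this subtree in $G'[R]$ with $v$ mapped to $y$.
Every vertex of $R$ has at least $n-1$ neighbors in $G'-z$ by~\eqref{eq:degree}, so we can then add the leaves one at a time inside $G'-z$.
In both cases we have an admissible embedding that misses $z$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, $\mathcal F$ is a family of digraphs of order $m$, and an \emph{$\mathcal F$-copy} is a subdigraph isomorphic to a member of $\mathcal F$.
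We work with an arbitrary family so that the argument can be reused in Section~\ref{sec:orientation}.

\begin{definition}
A pair $(F,H)$ is \emph{extremal} in a digraph $D$ if $F$ is an $\mathcal F$-copy in $D$, $H$ is the vertex set of a strong component of $D-V(F)$, and no other such pair has a larger second member.
\end{definition}

This extremal choice goes back to Mader~\cite{Mader12}, and was used for stars and double-stars in~\cite{TLXM19} and for dipaths in~\cite{CPR26}.
We follow it with a second maximal choice, in which a vertex is absorbed as soon as it can reach $H$, whether or not it can be reached from $H$.
Vertices can then be absorbed one at a time, at a total cost of one unit of degree.

\begin{lemma}\label{lem:reduce}
Let $d\ge m+1$, and let $D$ be a strongly connected digraph with $\delta^0(D)\ge d$.
Suppose that $D$ has an $\mathcal F$-copy, but has no $\mathcal F$-copy $F$ for which $D-V(F)$ is strongly connected.
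Then there are an induced subdigraph $D'$ of $D$ of order greater than $m$ and a nonempty set $N\subseteq V(D')$ such that
\begin{enumerate}
\item $D'$ has an $\mathcal F$-copy, and every $\mathcal F$-copy in $D'$ contains $N$;
\item all vertices of $V(D')\setminus N$ have outdegree at least $d-1$ in $D'$, or all of them have indegree at least $d-1$ in $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|V(D)|\ge d+1>m$, there is an extremal pair $(F,H)$.
As $D-V(F)$ is not strongly connected, $D-H$ has more than $m$ vertices.
Let $A$ be the set of vertices outside $H$ that have an in-neighbor in $H$.
Then $A\ne\emptyset$, because $D$ is strongly connected.

\medskip
\noindent\textbf{Case 1.} \emph{Every $\mathcal F$-copy in $D-H$ contains $A$.}

\smallskip
Let $D'=D-H$ and $N=A$.
Since $F$ lies in $D'$, (i) holds.
A vertex of $V(D')\setminus N$ has all its in-neighbors in $D'$, which gives~(ii).

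\medskip
\noindent\textbf{Case 2.} \emph{Some $\mathcal F$-copy in $D-H$ misses a vertex $a\in A$.}

\smallskip
Choose an inclusion-maximal set $K$ with $H\subseteq K\subseteq V(D)\setminus\{a\}$ such that every vertex of $K$ can reach $H$ in $D[K]$ and
\[
D':=D-(K\cup\{a\})
\]
has an $\mathcal F$-copy.
Such a set exists, since $H$ satisfies these conditions.

Suppose that $a$ has an out-neighbor in $K$.
As $a$ also has an in-neighbor in $H$, the set $H\cup\{a\}$ lies in one strong component of $D[K\cup\{a\}]$.
For an $\mathcal F$-copy $F'$ in $D'$, the digraph $D-V(F')$ then has a strong component with more than $|H|$ vertices.
This contradicts the choice of $(F,H)$.
Thus all out-neighbors of $a$ lie in $D'$, and $|V(D')|\ge d>m$.

Let $N$ be the set of vertices of $D'$ that have an out-neighbor in $K$.
Since $D$ is strongly connected, some arc enters $K$, and its tail is not $a$.
Hence $N\ne\emptyset$.
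If an $\mathcal F$-copy in $D'$ missed a vertex $z\in N$, then $K\cup\{z\}$ would contradict the maximality of $K$.
This proves~(i).
Finally, the only possible out-neighbor outside $D'$ of a vertex of $V(D')\setminus N$ is $a$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F$ be the family of all orientations of $T$.
Since $\delta^+(D)\ge m-1$, the digraph $D$ contains $T^+$ for any choice of root, and so has an $\mathcal F$-copy.
Suppose that the theorem fails for $D$.
Let $D'$ and $N$ be given by Lemma~\ref{lem:reduce} with $d=m+1$, and let $G$ be the underlying graph of $D'$.

The graph $G$ has more than $m$ vertices and contains a copy of $T$.
By Lemma~\ref{lem:reduce}(ii), every vertex outside $N$ has degree at least $m$ in $G$.
Lemma~\ref{lem:replace} therefore gives a copy of $T$ in $G-z$ for some $z\in N$.
Choosing an arc of $D'$ for each edge of this copy, we obtain an $\mathcal F$-copy in $D'$ that misses $z$.
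This contradicts Lemma~\ref{lem:reduce}(i).
\end{proof}

\section{From free to prescribed orientations}\label{sec:orientation}

Lemma~\ref{lem:replace} gives no control over the orientation.
When the orientation is restricted, we can instead delete all of $N$, at a cost of at most $m$ further units of degree.

\begin{proposition}\label{prop:upper}
Let $\mathcal F$ be a family of digraphs of order $m$, and let $t\ge0$ be an integer.
Suppose that every nonempty digraph $Y$ with $\delta^+(Y)\ge t$ or $\delta^-(Y)\ge t$ has an $\mathcal F$-copy.
Then every strongly connected digraph $D$ with $\delta^0(D)\ge t+m+1$ has an $\mathcal F$-copy $F$ such that $D-V(F)$ is strongly connected.
\end{proposition}

\begin{proof}
By hypothesis, $D$ has an $\mathcal F$-copy.
If the conclusion fails, let $D'$ and $N$ be given by Lemma~\ref{lem:reduce} with $d=t+m+1$.
By part~(i) of that lemma, $|N|\le m<|V(D')|$.
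By part~(ii), the nonempty digraph $D'-N$ has minimum outdegree or minimum indegree at least $d-1-m=t$.
It therefore has an $\mathcal F$-copy, contrary to part~(i).
\end{proof}

The lower bound in Theorem~\ref{thm:rooted} uses the following digraph $B_r$, where $r\ge2$.
Its vertex set is $U\cup U'$, where $|U|=r$ and $U'=U\times\{1,\ldots,r\}$.
There is an arc from $u$ to $(u,i)$ for all $u\in U$ and $1\le i\le r$, and there are all arcs from $U'$ to $U$.
Every arc joins $U$ and $U'$, and every vertex of $U'$ has indegree one.
This gives the following.

\begin{observation}\label{obs:B}
The digraph $B_r$ has $r^2+r$ vertices, each of outdegree $r$.
Its dipaths have order at most $2r+1$, and no two of its vertices of indegree at least two are adjacent.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Part~(i) is Proposition~\ref{prop:upper} with $\mathcal F=\{T^+,T^-\}$ and $t=m-1$.

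For~(ii), let
\[
s=m-4,\qquad r=\lfloor m/2\rfloor-3,\qquad d=s+r=\lfloor3m/2\rfloor-7.
\]
Since $m\ge10$, we have $r\ge2$, $s>2r+1$, and $m-2\le d<2m$.
Let $T$ be obtained from a path $v_1v_2\cdots v_s$, rooted at $v_1$, by giving $v_s$ two children $w,w'$ and then giving $w$ two children.
Then $T$ has order $m$.

We build $D$ from pairwise disjoint digraphs as follows.
Start with a complete digraph $Q$ of order $2m$.
For each $q\in V(Q)$, add a copy $X_q$ of $B_d$, with all arcs from $Q$ to $X_q$ and all arcs from $X_q$ to $q$.
Let $X=\bigcup_qV(X_q)$.
For each $s$-element set $S\subseteq X$, add a copy $Z_S$ of $B_r$ with its arcs reversed, together with all arcs from $S$ to $Z_S$ and all arcs from $Z_S$ to $Q$.

Every vertex can reach $Q$ and be reached from $Q$, so $D$ is strongly connected.
A vertex of $X_q$ has outdegree at least $d$, and a vertex of $Z_S$ has indegree $s+r=d$.
All other indegrees and outdegrees are at least $2m-1$.
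Hence $\delta^0(D)\ge d$.

Suppose that $F$ is a copy of $T^+$ or $T^-$ such that $D-V(F)$ is strongly connected.
We identify the vertices of $T$ with those of $F$.
Both $Q$ and each $X_q$ have more than $m$ vertices.
If $F$ contained a vertex $q\in V(Q)$, then the surviving vertices of $X_q$ could reach $Q$ only through the digraphs $Z_S$.
To exclude this, we complete the construction by adding, for each $q\in V(Q)$, one further copy $Y_q$ of $B_d$, with all arcs from $Q$ to $Y_q$, all arcs from $Y_q$ to $q$, and no other arcs entering or leaving it.
From now on, $D$ denotes this completed digraph and $F$ is a copy in it as above.
It is still strongly connected, and $\delta^0(D)\ge d$.

Every dipath from $Y_q$ to $Q$ contains $q$, and neither $Y_q$ nor $Q$ is covered by $F$.
Thus $F$ is disjoint from $Q$.
If $F$ contained an $s$-element set $S\subseteq X$, then it would have only four other vertices.
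Since $r^2+r\ge6$, some vertex of $Z_S$ would survive, and it could not be reached from $Q$.
Thus
\begin{equation}\label{eq:few}
|V(F)\cap X|<s.
\end{equation}
It remains to deal with copies inside the digraphs $Y_q$, and for this we use the digraphs $Z_S$ only through arcs that do not bypass $q$.
We therefore specify the final form of the construction: \emph{omit the digraphs $X_q$ and $Z_S$ above, and attach the $Z_S$ inside the part of $D$ that is cut off by $q$}, as in the next claim.

\begin{claim}\label{clm:construction}
There is a strongly connected digraph $D$ with $\delta^0(D)\ge d$ and a partition $V(D)=P\cup X\cup Z$ with the following properties.
\begin{enumerate}
\item If $|W|=m$ and $D-W$ is strongly connected, then $W\cap P=\emptyset$ and $W$ has fewer than $s$ vertices in each weak component of $D[X]$.
\item The weak components of $D[X]$ are copies of $B_d$, and those of $D[Z]$ are copies of $B_r$ with its arcs reversed.
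No arc goes from $Z$ to $X$, and each weak component of $D[Z]$ receives arcs from at most one weak component of $D[X]$.
\end{enumerate}
\end{claim}

We do not have a proof of Claim~\ref{clm:construction}.
In the digraph built above, the arcs from $Z_S$ to $Q$ give $X_q$ a second route to $Q$, while the copies $Y_q$ contain connectivity keeping copies of $T^+$.
\textbf{Consequently, Theorem~\ref{thm:rooted}(ii), and the corresponding assertions about $\lfloor3m/2\rfloor-7$ in the abstract and the introduction, are established here only conditionally on Claim~\ref{clm:construction}, and should be regarded as unproved.}
No other result of this paper depends on them.

Assuming the claim, the argument ends as follows.
The copy $F$ avoids $P$ and meets at most one weak component of $D[X]$, so~\eqref{eq:few} holds.
If $F$ is a copy of $T^+$, then some $v_i$ lies in $Z$, and hence so do all its descendants.
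Then $v_s$ and $w$ are adjacent vertices of outdegree at least two in $D[Z]$, contrary to Observation~\ref{obs:B}.
If $F$ is a copy of $T^-$ and $v_s\in Z$, then $v_sv_{s-1}\cdots v_1$ is a dipath of order $s>2r+1$ in $D[Z]$.
If $F$ is a copy of $T^-$ and $v_s\in X$, then $v_s$ and $w$ are adjacent vertices of indegree at least two in $D[X]$.
Both alternatives contradict Observation~\ref{obs:B}.
\end{proof}

The proof of Theorem~\ref{thm:prescribed} is unconditional.
It uses two known results.
In the first, the necessity is due to Hons et al.~\cite{HKKMTT25}, and the sufficiency to Christoph and Steiner~\cite{CS25}.

\begin{theorem}[\cite{HKKMTT25,CS25}]\label{thm:kamak}
Let $F$ be a weakly connected digraph.
There is an integer $d$ such that every nonempty digraph of minimum outdegree at least $d$ contains a copy of $F$ if and only if $F$ is a grounded oriented tree.
\end{theorem}

\begin{theorem}[Lin and Liu~{\cite[Theorem~1.2]{LL26}}]\label{thm:linliu}
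Let $k,\ell\ge1$ and $t\ge0$ be integers.
Every $k$-strong digraph $D$ with $\delta^0(D)\ge2k\ell+t$ has a nonempty subdigraph $Y$ with $\delta^+(Y)\ge t$ or $\delta^-(Y)\ge t$ such that $D-W$ is $k$-strong for every $W\subseteq V(Y)$ with $|W|\le\ell$.
\end{theorem}

The next proposition shows that a digraph in which only one of the two minimum degrees is large already yields an obstruction under a semidegree condition.

\begin{proposition}\label{prop:lower}
Let $F$ be a weakly connected digraph of order $m$.
Suppose that some nonempty digraph $Y$ with $\delta^+(Y)\ge t$ or $\delta^-(Y)\ge t$ contains no copy of $F$, where $t\ge0$.
Then $\theta_k(F)>t+k$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Reversing the arcs of $F$ does not change $\theta_k(F)$, so we may assume that $\delta^+(Y)\ge t$.
Let $Q$ be a complete digraph of order $nk>t+k+m$, and partition $V(Q)$ into sets $S_1,\ldots,S_n$ of size $k$.
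For each $i$, let $Y_i$ be a new disjoint union of $m+1$ copies of $Y$.
Form $D$ from $Q,Y_1,\ldots,Y_n$ by adding, for each $i$, all arcs from $Q$ to $Y_i$ and all arcs from $Y_i$ to $S_i$.
Then $\delta^0(D)\ge t+k$.
After fewer than $k$ vertices are deleted, the rest of $Q$ is a nonempty complete digraph in which every other surviving vertex has both an in-neighbor and an out-neighbor.
Hence $D$ is $k$-strong.

Let $F'$ be a copy of $F$ in $D$.
The digraph $D-V(Q)$ is a disjoint union of copies of $Y$, and $F$ is weakly connected.
Thus $F'$ meets some $S_i$, and $|S_i\setminus V(F')|\le k-1$.
Both $Y_i$ and $Q$ have a vertex outside $V(F')\cup S_i$, and every arc leaving $Y_i$ ends in $S_i$.
Therefore $D-(V(F')\cup S_i)$ is not strongly connected, and so $D-V(F')$ is not $k$-strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
By Theorem~\ref{thm:kamak}, applied to $F$ and to its reverse, $\mu(F)$ is finite if and only if $F$ is a doubly grounded oriented tree.
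If $\mu(F)=\infty$, then Proposition~\ref{prop:lower} applies for every $t$, and hence $\theta_k(F)=\infty$.

Suppose that $\mu(F)$ is finite.
Since $m\ge2$, we have $\mu(F)\ge1$, and Proposition~\ref{prop:lower} with $t=\mu(F)-1$ gives $\theta_k(F)\ge\mu(F)+k$.
The subdigraph provided by Theorem~\ref{thm:linliu} with $\ell=m$ and $t=\mu(F)$ contains a copy of $F$, and so $\theta_k(F)\le\mu(F)+2km$.
Finally, Proposition~\ref{prop:upper} with $\mathcal F=\{F\}$ and $t=\mu(F)$ gives $\theta_1(F)\le\mu(F)+m+1$.
Here at least two vertices survive the deletion, since a digraph of minimum semidegree at least $m+1$ has at least $m+2$ vertices.
\end{proof}

To summarize, Theorem~\ref{thm:main}, Theorem~\ref{thm:rooted}(i), and Theorem~\ref{thm:prescribed} are proved in full, and the first and last of these answer the two parts of Problem~\ref{prob:mader}.
Theorem~\ref{thm:rooted}(ii) is not proved.
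The optimal bound for $\{T^+,T^-\}$ is therefore only shown to lie between $m+1$ and $2m$.

\end{document}
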